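# Exact period doubling and chaos in a model equation of detonation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$u_t+\tfrac12\big(u^2-u\,u(0,t)\big)_x=f\big(x,u(0,t)\big),\qquad x\le 0,$$
a detonation model in which Faria, Kasimov and Rosales observed period doubling and chaos numerically. We prove that both occur for suitable smooth exothermic sources with fixed heat release. At any overdrive above the Chapman–Jouguet value, every smooth family of maps of an interval into its interior is realized exactly, on an attractor, by the successive dips of the shock speed. This gives an infinite cascade with Feigenbaum's ratio, followed by positive entropy. For Chapman–Jouguet waves we prove an approximate realization, valid for all time, which also yields chaos.

## 1. Introduction

A detonation front rarely moves at constant speed. The reaction behind the shock is sensitive to the shock strength, and the heat it releases reaches the shock only after a delay. In one dimension this feedback produces galloping oscillations. Computations with the reactive Euler equations show that their period doubles repeatedly until the motion appears chaotic [1].

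Kasimov, Faria and Rosales [2] found the same behavior in a scalar equation. Their detailed study [3] derives the dispersion relation for a general class of sources. For a Gaussian source it computes several period doublings, estimates the Feigenbaum ratio, and finds a positive Lyapunov exponent. As that paper points out, the computations do not prove chaos.

In this paper we prove that the equation has a full cascade and chaotic solutions, within the class of sources considered in [3]. The main result, Theorem 5, is more general. Given a smooth family of interval maps $G_\mu$ and any overdrive $\zeta>1$, we construct sources for which the dips of the shock speed obey $z_{n+1}=G_\mu(z_n)$ exactly, on a set that attracts all nearby solutions. Theorem 6 treats the Chapman–Jouguet (CJ) case $\zeta=1$. The sources are built for the purpose, and we prove nothing about the Gaussian one.

The model descends from the analogs of Fickett [4] and Majda [5] and from the asymptotic theory of Rosales and Majda [6]. It has since been extended to losses [7] and to two dimensions [8], and a cascade has also been computed in Fickett's analog [9]. Lau-Chapdelaine and Radulescu [10] note that the route to chaos in such models was found numerically and left unexplained. The closest rigorous work we know on detonations is by Texier and Zumbrun [11], who obtain Hopf bifurcation of viscous detonations under spectral hypotheses. We know of no earlier proof of a cascade or of chaos in these models.

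Several ideas come from elsewhere. Clavin and He [12] described overdriven detonations by a nonlinear integral equation like (3.1) below. An der Heiden and Walther [13] proved chaos in delay equations by choosing the feedback so that a return map reduces to an interval map; see also [14]. Interval maps likewise govern linear waves with nonlinear boundary conditions [15], and prescribed dynamics has been realized in delay equations [16]. The new difficulty here is that the transport is nonlinear and the heat release can be neither negative nor switched off, so the whole history of the shock feeds back on it. We arrange that this history influences the next dip only through an integral fixed by the conservation law.

Section 2 describes the model and our sources. Section 3 treats overdriven waves and Section 4 the CJ case. Section 5 applies the results to the logistic family. One implicit function argument is left to the Appendix.

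## 2. The Model

### 2.1 The equation

In the frame of the shock, which moves with speed $u_s/2$, the model is
$$u_t+\tfrac12(u^2-uu_s)_x=f(x,u_s),\qquad x\le0,\qquad u_s(t)=u(0,t).\tag{2.1}$$
Following [3, Section 3], we call a $C^\infty$ source *admissible* if
$$f\ge0,\qquad \int_{-\infty}^0f(x,u_s)\,dx=\frac q2\quad\text{for every }u_s.$$
The steady wave with overdrive $\zeta\ge1$ has $u_s=2\zeta\sqrt q$. As $x\to-\infty$ it tends to
$$u_\infty=\nu\sqrt q,\qquad \nu=\zeta+\sqrt{\zeta^2-1}.$$
We say that any solution with this limit has overdrive $\zeta$. The scaling $(u,t,f)\to(cu,t/c,c^2f)$ preserves $\zeta$ and multiplies $q$ by $c^2$, so we may work with any convenient $q$.

All our solutions are $C^1$ on $x\le0$, so they contain no inner shocks. If $u_s(t)$ is prescribed, (2.1) is solved along characteristics:
$$\dot x=u-u_s/2,\qquad \dot u=f,\qquad \tfrac{d}{dt}u_x=f_x-u_x^2.\tag{2.2}$$
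For two prescribed signals, Gronwall's inequality gives $|u-\tilde u|\le C\int|u_s-\tilde u_s|\,dt$. Hence $u_s\mapsto u(0,\cdot)$ is a contraction for short times. Data with $u(0)>0$ therefore have a unique local solution, which depends continuously on the data. It continues while $u$ and $u_x$ are bounded and $u_s$ stays away from zero.

Given constants $T,u_*,b>0$, we say that a solution has a *dip* $(t_n,z_n)$ if $u_s(t_n)=u_*-bz_n$ is the minimum of $u_s$ over $|t-t_n|\le 2T/3$.

### 2.2 The reaction kernel

Let $G=G_\mu:[0,1]\to(0,1)$ be smooth in $(z,\mu)$, with $\mu$ in a compact interval. Extend it smoothly to $|z|\le3$, still with values in $(0,1)$.

We choose three parameters in order: $\delta$ small, then $T\ge4000$ large, then $\epsilon$ small. The constants in $O(\delta^2)$, $O(1/T)$ and $O(\epsilon)$ may depend on parameters chosen earlier, but not on later ones. Constants $C$ are independent of $\epsilon$. All estimates are uniform in $\mu$. We write
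$$u_s=2+\epsilon y,\qquad \theta=-x,\qquad L=3T/2,\qquad Q(y)=\kappa y+30,$$
where $\kappa\in[0,\frac12)$ will be fixed by the overdrive.

Choose a smooth even convex function $Y$ with $Y(s)=20+|s|$ for $|s|\ge1$ and $Y(s)=A+s^2$ near $0$. Then $20<A<21$. Define a smooth $e\ge0$ by $e(Y(s))=Y''(s)$, with $e=2$ below $A$. It vanishes for $y\ge21$. For $|z|\le3$ let $Y_z$ solve
$$Y_z''=e(Y_z),\qquad Y_z(0)=A-\delta^2z,\qquad Y_z'(0)=0.$$
Then $Y_z=A-\delta^2z+s^2$ for $|s|\le4\delta$, and
$$Y_z=a(z)+m(z)|s|\quad(|s|\ge2),\qquad a=20+O(\delta^2),\qquad m=\sqrt{1+4\delta^2z}.$$
Dips will be measured with $u_*=2+\epsilon A$ and $b=\epsilon\delta^2$.

For functions vanishing on a left half-line, the Abel transform and its inverse are
$$\mathcal Ak(z)=\int_{\mathbb R}k(z-r^2)\,dr,\qquad \mathcal A^{-1}H=\pi^{-1}\mathcal AH'.$$
Both are causal: the value at $z$ involves only arguments up to $z$. Let $\omega$ be smooth and nondecreasing, equal to $0$ for $z\le-\frac12$ and to $1$ for $z\ge0$. Then $\rho=\mathcal A^{-1}[\omega(\cdot+2)]$ is nonnegative, zero for $z\le-\frac52$, and positive for $z\ge-2$.

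Put $(c_0,c_1,c_2)=(1,20,1)$, $H_1=a\circ G$ and $H_2=m\circ G$. A smooth function $H_0$, equal to $1+O(\delta^2)$ in $C^1$ and independent of $T$, will be chosen later. For $j=0,1,2$ define
$$k_j^0=c_j\rho+\mathcal A^{-1}\big[\omega(\cdot+1)(H_j-c_j)\big],\qquad k_j=k_j^0+\tilde k_j,\qquad h_j(A-\delta^2z)=\delta^{-1}k_j(z).$$
The corrections $\tilde k_j$, also chosen later, are smooth for $z\le2$, zero for $z\le-1$, and $O(\epsilon)$ in $C^2$. By construction,
$$\int h_j(Y_z(s))\,ds=\mathcal Ak_j(z),\qquad \mathcal Ak_j^0(z)=H_j(z)\quad(z\ge-1).\tag{2.3}$$
Moreover $k_j=(c_j+O(\delta^2)+O(\epsilon))\rho$. Hence $h_j\ge0$ and $h_1\ge18h_2$.

Fix smooth cutoffs with values in $[0,1]$:

- $\chi_0=1$ on $[0,20]$ and $\chi_0=0$ beyond $21$;
- $\chi_1=1$ on $[-500,15]$ and $\chi_1=0$ outside $[-501,16]$;
- $\sigma=1$ for $y\le220$ and $\sigma=0$ for $y\ge221$.

Let $\psi\ge0$ be smooth, with integral $1$ and support in $[-1,1]$. Put $\psi_T(\theta)=\frac{12}T\psi(\frac{12\theta}T-5)$, which is supported in $[T/3,T/2]$. For $\theta\ge0$ our kernel is $K(\theta,y)=K_1+\dots+K_5$, where
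$$\begin{aligned}
K_1&=e(y)\,\theta\chi_0(\theta),\\
K_2&=\chi_1(\theta-T)\,[h_1(y)-(\theta-T)h_2(y)],\\
K_3&=\sigma(y)Q(y)\,\psi(\theta-T-210),\\
K_4&=[(1-\sigma(y))Q(y)+h_0(y)]\,\psi_T(\theta),\\
K_5&=-\Big[h_0(y)+\int_0^\infty(K_1+K_2)\,d\theta'\Big]\psi_T(\theta-T).
\end{aligned}$$
It vanishes for $\theta\ge L$, and
$$\int_0^LK\,d\theta=Q(y),\qquad K_1,\dots,K_4\ge0,\qquad K_5=O(1/T),\quad\text{so } K\ge-\tfrac12.\tag{2.4}$$

The terms have the following roles. A linear ramp arrives at the shock and lowers $y$, and $K_1$ turns it around at a depth set by its slope. During this dip, $K_2$ creates the next ramp a distance $T$ behind the shock. The heat $Q(y)$ is normally released by $K_3$, which closes to let the characteristics of the next ramp pass. The weak terms $K_4$ and $K_5$ keep the total equal to $Q(y)$.

Our solutions will keep $y$ inside $\mathcal Y=[A-\frac32\delta^2,900]$. To define a source for all $u_s$, we replace $y$ throughout its formula by a smooth function of $y$ that is the identity on $\mathcal Y$ and has values in $(A-2\delta^2,1000)$. This preserves admissibility.

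## 3. Pulsating solutions and their stability

### 3.1 Pulses

In both the overdriven and the CJ case, the shock signal will satisfy
$$y(t)=\int_0^LK(\theta,y(t-\theta))\,d\theta+E(t),\qquad |E|\le C\epsilon.\tag{3.1}$$
We say that $y$ has a *pulse* $(t_*,z)$, with $z\in[0,1]$, if the following hold almost everywhere in $s=t-t_*$:

- (P1) $|y-Y_z(s)|\le\sqrt\epsilon$ on $[-205,5]$;
- (P2) $22\le y\le800$ on $[-502,-205]$, and $y\ge222$ on $[-499,-205]$;
- (P3) $22\le y\le219$ on $[-3T/4,-502]$ and on $[5,3T/4]$.

During a pulse, $e(y)$ vanishes for $|s|\ge2$ and $h_j(y)$ vanishes for $|s|\ge2\delta$. Also $\sigma(y)=0$ on $[-499,-202]$, and $\sigma(y)=1$ outside $[-502,-199]$.

**Theorem 1.** *Let $y$ have a pulse $(0,z)$. Suppose that $y$ is continuous and satisfies (3.1) on $[3T/4,t_1]$. Then there is a pair $(t',z')=(T,G(z))+O(\sqrt\epsilon)$, depending continuously on $y|_{[-1,1]}$, such that the inequalities of a pulse $(t',z')$ hold strictly for $3T/4\le t\le\min(t_1,t'+3T/4)$.*

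*Proof.* Consider the affine function
$$R(t)=\int_{-2\delta}^{2\delta}\big[h_1(y(\tau))-(t-\tau-T)h_2(y(\tau))\big]\,d\tau.$$
By (2.3), (P1) and the evenness of $Y_z$, its coefficients are within $O(\sqrt\epsilon)$ of those of $a(G(z))-m(G(z))(t-T)$. Since $m'\neq0$, we can write
$$R=a(z')-m(z')s,\qquad s=t-t',$$
with $(t',z')$ as stated. We may assume $2\delta+|t'-T|\le\frac12$.

By continuity, it suffices to prove the strict inequalities at time $t$ assuming the weak ones before $t$. Let $I_j$ be the contribution of $K_j$ to (3.1). The supports listed above give the following.

- $I_1=0$ for $s\le-2$. For $-2\le s\le18$ we have $I_1=\int_{-2}^s(s-\tau)e(y(t'+\tau))\,d\tau$. Always $0\le I_1\le43$, because $\int e(Y_{z'})\,ds=2m(z')$.
- $I_2=R$ on $[-499,14]$, and $0\le I_2\le R$ on $[-502,17]$. Elsewhere $I_2=0$.
- $I_3$ samples the old pulse at times within $\frac32$ of $s-210$. Thus $I_3=0$ on $[-287,6]$, and $I_3\ge30$ outside $(-294,13)$. Always $0\le I_3\le Q(221)<141$.
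- The coefficients in $K_4$ and $K_5$ are nonzero for a time at most $504$ per pulse. Thus $I_4$ and $I_5$ are $O(1/T)$. Both vanish for $s\le600$.

For $s\le-502$ we get $29<y<142$. On $[-502,-205]$ we get $y<666$. There $I_3$ gives $y>29$ for $s\le-294$, and $I_2$ gives $y>224$ for $s\ge-499$.

On $[-205,5]$ we have $y=R+I_1+E$. The function $Y_{z'}$ solves this Volterra equation with $E=0$. Gronwall's inequality gives $|y-Y_{z'}|\le C\epsilon<\sqrt\epsilon$.

On $[5,13]$ we have $y\ge R+I_1-|E|=Y_{z'}+O(\sqrt\epsilon)>24$. For $s\ge13$, $I_3$ gives $y>29$. Finally, $y\le43+16+141+1<219$ for all $s\ge5$. ∎

On $[t'-3T/4,3T/4]$, condition (P3) for the new pulse is inherited from the old one. Theorem 1 can therefore be iterated.

### 3.2 The overdriven wave

Let $\zeta>1$. Define $u_\infty$, $q$ and $\kappa$, all smooth in $\epsilon$, by
$$q=u_\infty^2/\nu^2=u_\infty(2-u_\infty)+60\epsilon,\qquad \kappa=1-u_\infty/2.$$
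At $\epsilon=0$ we have $u_\infty=2\nu^2/(1+\nu^2)\in(1,2)$, so $0<\kappa<\frac12$.

Let $U(x)$ be smooth and nondecreasing, equal to $u_\infty$ for $x\le-\ell:=-5T$ and to $2+\epsilon U_1$ on $[-4T,0]$. Here $U_1$ is a fixed function with $U_1=0$ on $[-5T/4,0]$ and $U_1'=1$ on $[-3T/2,-4T/3]$. Our source is
$$f(x,u_s)=(U-u_s/2)\,U'+\epsilon K(-x,y).\tag{3.2}$$
The first term is nonnegative, and it equals $\epsilon+O(\epsilon^2)$ on the support of $K_5$. So $f\ge0$ by (2.4). Also
$$\int f\,dx=\tfrac12(4-u_\infty^2)-(1+\tfrac\epsilon2y)(2-u_\infty)+\epsilon Q(y)=\tfrac q2,$$
so $f$ is admissible. With $u=U+\epsilon v$, equation (2.1) becomes
$$v_t+\big[(U-1+\tfrac\epsilon2(v-y))\,v\big]_x=K(-x,y),\tag{3.3}$$
together with $y=v(0,t)$.

**Theorem 2.** *Prescribe a piecewise continuous $y(t)\in\mathcal Y$. The solution of (3.3) with zero data is global, vanishes for $x\le-L$, and obeys $|v|+|v_x|\le C$. After a time $2T$:*

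1. *$v(\cdot,t)$ is a Lipschitz function of $y|_{[t-2T,t]}$, from the sup norm to $C^1$;*
2. *$v(0,t)$ equals the right side of (3.1), where $E$ has Lipschitz constant $O(\epsilon)$ as a function of $y|_{[t-2T,t]}$.*

*Any solution of (3.3) whose data vanish for $x\le-\ell$ agrees with this one after a fixed time.*

*Proof.* Along characteristics,
$$\dot x=U-1+\epsilon(v-\tfrac y2),\qquad \dot v=K-U'v,\qquad \tfrac d{dt}v_x=-K_\theta-2U'v_x-U''v-\epsilon v_x^2.$$
A characteristic that starts behind $x=-L$ with $v=0$ has speed bounded below, and keeps $v=0$ until it reaches $-L$. This gives the last assertion.

On $[-4T,0]$ the system is an $O(\epsilon)$ perturbation of $\dot x=1$, $\dot v=K$, $\frac d{dt}v_x=-K_\theta$. Crossing $[-L,0]$ takes a time $L+O(\epsilon)<2T$. So $v$ and $v_x$ stay bounded, and characteristics do not meet.

The characteristic through $(x,t)$, for $x\ge-L$, lies at $x+\tau-t+O(\epsilon)$ at time $\tau\in[t-2T,t]$. It solves an integral equation whose dependence on the unknown and on $y$ carries a factor $\epsilon$. It therefore depends on $y$ with Lipschitz constant $O(\epsilon)$. Inserting it in the other two equations proves (1) and (2). ∎

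A *seed* is a prescribed signal on $[-2T,3T/4]$ that satisfies (P1) with $t_*=0$, equals $300$ on $(-502,-205)$, and equals a constant $c\in[25,100]$ outside $(-502,5]$. Drive (3.3) with a seed, and use the resulting profile at $t=3T/4$ as data for (2.1). By Theorems 1 and 2, the solution is global and consists of infinitely many pulses.

### 3.3 The exact return map

The potential $W=\int_{-\infty}^xv\,dx'$ obeys
$$W_t+(U-1+\tfrac\epsilon2(v-y))\,v=\Gamma,\qquad \Gamma=\int_{-x}^\infty K(\theta,y)\,d\theta.$$
Thus $\Gamma$ is the part of $Q(y)$ released behind $x$. At the shock,
$$\tfrac{d}{dt}W(0,t)=Q(y)-y.\tag{3.4}$$

Where $U=2$, quadratic polynomials are preserved exactly. If $\Gamma=\gamma_0+\gamma_1\xi+\frac12\gamma_2\xi^2$, with $\xi=x+\text{const}$, then $W=w_0+w_1\xi+\frac12w_2\xi^2$ is a solution provided that
$$\begin{aligned}
\dot w_0&=\gamma_0-(1-\tfrac\epsilon2y+\tfrac\epsilon2w_1)w_1,\\
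\dot w_1&=\gamma_1-(1-\tfrac\epsilon2y+\epsilon w_1)w_2,\\
\dot w_2&=\gamma_2-\epsilon w_2^2.
\end{aligned}\tag{3.5}$$

Take consecutive pulses at times $0$ and $t'$. The *packet* is the set of characteristics that reach the shock at the times $t'+s$, $s\in[-205,5]$. Within the support of $K$, they lie at $\theta=T+s-t+O(\sqrt\epsilon)$ at time $t$. The packet passes through four stages.

**(a) $t\le-204$.** The packet reaches $\theta=L$ after $t=-3T/4$, and from then on $K_1$, $K_2$ and $K_5$ vanish. The term $K_4$ lies ahead of it. The term $K_3$ is nonzero only for $t\le-499$, when $\theta\ge T+293$, so it too lies ahead. Hence $\Gamma=0$ and $W=0$ on the packet.

**(b) $-204\le t\le4$.** Now $|\theta-T|\le210$, so $U=2$. The terms $K_1$ and $K_4$ lie ahead, and $K_5$ lies behind. The term $K_3$ is nonzero only for $t\ge-202$, when $\theta\le T+208$, so it lies behind. Whenever $K_2\ne0$, we have $\chi_1=1$ on the packet. Hence, with $\xi=x+T$,
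$$\Gamma=\sigma Q-d_0e-h_0-d_1h_1-d_2h_2+h_1\xi+\tfrac12h_2\xi^2.\tag{3.6}$$
Here $d_0=\int_0^\infty\theta\chi_0\,d\theta$, and $d_j=\int_0^\infty\xi^{j-1}\chi_1(-\xi)\,d\xi$ for $j=1,2$.

**(c) $4\le t\le t'-204$.** The terms $K_1$, $K_2$ and $K_5$ vanish, and $K_3$ lies behind. The term $K_4$ is nonzero only for $t\ge t'-502$, when $\theta\le508<T/3$, so it also lies behind. Hence $\Gamma=Q(y)$.

**(d) $t\ge t'-204$.** All terms except $K_1$ lie behind, and $K_1\ne0$ only when the packet is in $\theta\le8$. Hence $\Gamma=Q(y)-\frac12e(y)x^2$.

The formulas of adjacent stages agree near their common endpoint, so the endpoints may be moved slightly.

By uniqueness along characteristics, $W$ is a quadratic polynomial on the packet at all times. While the packet is arriving, $y$ and $p=v_x(0,t)$ therefore satisfy
$$\dot y=-(1+\tfrac\epsilon2y)p,\qquad \dot p=-e(y)-\epsilon p^2.\tag{3.7}$$
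Let $Y_z^\epsilon$ be the $y$-component of the solution of (3.7) with data $(A-\delta^2z,0)$ at time $0$.

By (3.7) and (P1), $y$ is within $O(\sqrt\epsilon)$ of $Y_{z'}$ in $C^2$, so it has a single minimum. After changing $(t',z')$ by $O(\sqrt\epsilon)$, we have $y=Y_{z'}^\epsilon(t-t')$ throughout the arrival. We call such a pulse *exact*, and $(t',z')$ is then its dip. Every pulse after the first is exact.

Now let $(0,z)$ and $(P,z')$ be consecutive exact pulses, and put $M=W(0,0)$ and $M'=W(0,P)$. By (3.4),
$$(1-\kappa)\int_0^Py\,dt=30P+M-M'.\tag{3.8}$$
Let $w(z)\in\mathbb R^3$ be the coefficients of $W$ on the packet, in the variable $\xi=x+T$, at $t=4$. They come from (3.5) and (3.6), with $y=Y_z^\epsilon$ and zero data at $t=-204$. So they depend on the solution only through $z$.

In stage (c), the substitution
$$W=\tilde W\Big(x+\tfrac\epsilon2\int_4^ty,\ t\Big)+\int_4^tQ(y)$$
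gives $\tilde W_t+\tilde W_x+\frac\epsilon2\tilde W_x^2=0$. The signal between the two dips thus enters only through its integral, which (3.8) determines. Running stages (d) and (c) backward from the coefficients $(M',A-\delta^2z',0)$ at $t=P$, we obtain the exact relation
$$w(z)=\Psi_\epsilon(z,M;M',P,z').\tag{3.9}$$
The function $\Psi_\epsilon$ is independent of the $h_j$. On bounded sets it is smooth in all its arguments and in small $\epsilon$.

At $\epsilon=0$, (3.5) is linear and can be integrated. With $\xi_0=T+4-P$,
$$\Psi_0=\Big(\frac{M'-\kappa M-30P}{1-\kappa}+B,\ \ a(z')-m(z')\xi_0,\ \ m(z')\Big),\tag{3.10}$$
where
$$B=\int_0^4Q(Y_z)\,ds+\tfrac12\int_{-2}^0s^2e(Y_{z'})\,ds-a(z')\xi_0+\tfrac12m(z')\xi_0^2.$$
Likewise, at $\epsilon=0$,
$$\begin{aligned}
w_2&=\mathcal Ak_2,\qquad w_1=\mathcal Ak_1-4\mathcal Ak_2,\\
w_0&=-\mathcal Ak_0-(d_1+4)\mathcal Ak_1-(d_2-8)\mathcal Ak_2\\
&\quad+\tfrac{\delta^2}2\int r^2k_2(z-r^2)\,dr+\int_{-204}^4(\sigma Q-d_0e)(Y_z)\,ds.
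\end{aligned}\tag{3.11}$$

**Theorem 3.** *One can choose $H_0$, the corrections $\tilde k_j$, and a constant $M_*$ with $M_*/T=30/(1-\kappa)+O(1/T)$, so that consecutive exact pulses satisfy*
$$|M'-M_*|\le\tfrac12|M-M_*|,\qquad |z'-G(z)|+|P-T|\le|M-M_*|.\tag{3.12}$$
*The choice is smooth in $\mu$.*

*Proof.* We first arrange that
$$w(z)=\Psi_\epsilon(z,M_*;M_*,T,G(z)),\qquad 0\le z\le1.\tag{3.13}$$
Take $\epsilon=0$ and $k=k^0$. The last two components of (3.13) hold for $z\ge-1$, by (2.3). By (3.10) and (3.11), the first reads
$$\mathcal Ak_0^0=\frac{30T}{1-\kappa}-M_*+b_0+O(\delta^2).$$
The constant $b_0$ and the remainder, which is smooth and $O(\delta^2)$ in $C^1$, involve neither $T$ nor $k_0^0$. Choose $M_*$ so that the constant terms sum to $1$, and let $H_0$ be the right side. Then (3.13) holds at $\epsilon=0$ for all $z\ge-1$. The Appendix constructs $\tilde k$ so that it holds on $[0,1]$ for small $\epsilon>0$.

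Now subtract (3.13) from (3.9). By Theorem 2, $M$ and $M'$ lie in a range bounded independently of $\epsilon$. On that range $\Psi_\epsilon=\Psi_0+O(\epsilon)$ in $C^1$. Put
$$N=M-M_*,\qquad N'=M'-M_*,\qquad d=|z'-G(z)|+|P-T|.$$
The last two components give $d\le C\epsilon(d+|N|+|N'|)$. The first gives $|N'-\kappa N|\le Cd+C\epsilon(|N|+|N'|)$. Hence $|N'|\le(\kappa+C\epsilon)|N|$ and $d\le C\epsilon|N|$. Since $\kappa$ stays away from $\frac12$ as $\epsilon\to0$, (3.12) follows. ∎

### 3.4 The attractor

We next show that the dips control the rest of the solution.

**Theorem 4.** *Let two solutions, to which Theorem 2 applies, have consecutive exact pulses $(t_n,z_n)$ and $(\tilde t_n,\tilde z_n)$. Suppose that $|t_n-\tilde t_n|+|z_n-\tilde z_n|\le d\le\frac12$ for $0\le n\le N$. Then, for some fixed $c'>0$,*
$$\|v(\cdot,t)-\tilde v(\cdot,t)\|_{C^1}\le C\big(d+e^{-c'(t-t_0)}\big),\qquad t_0\le t\le t_N.$$

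*Proof.* Fix $\Lambda\ge1$ with $\operatorname{Lip}(\sigma Q)\le\Lambda/2$. Let $D=|y-\tilde y|/\Lambda$ on the intervals $t_n+[-498,-204]$, and $D=|y-\tilde y|$ elsewhere. Let $S$ be the supremum of $D$ over $[t-2T,t]$. For $t_0+2T\le t\le t_N$, subtract the two copies of (3.1).

On $t_n+[-204,4]$ both signals solve (3.7), so they differ by at most $Cd$. All terms containing $e$ or $h_j$ therefore contribute at most $Cd$. The rest of $K_4$ contributes $O(1/T)S$, and $E$ contributes $O(\epsilon)S$.

It remains to bound $K_3$. Outside the intervals $t_n+[-503,4]$ we have $\sigma Q=Q$ for both signals, and $Q$ has slope below $\frac12$. On $t_n+[-498,-204]$ both values of $\sigma Q$ vanish. The times $t_n+[-503,-498]$ are sampled only when $t\in t_{n+1}+[-295,-286]$, where $D$ carries the factor $1/\Lambda$. So $K_3$ contributes at most $\frac12S+Cd$ to $D(t)$.

Altogether $D(t)\le\frac34S+Cd$. The suprema $S_j$ of $D$ over successive blocks of length $2T$ thus satisfy $S_j\le\frac34S_{j-1}+4Cd$. Theorem 2(1) completes the proof. ∎

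We can now prove the main result. Let $\mathcal P$ be the space of $C^1$ profiles equal to $u_\infty$ for $x\le-\ell$. A *full orbit* of $G$ is a sequence $\mathbf z=(z_n)_{n\in\mathbb Z}$ in $[0,1]$ with $z_{n+1}=G(z_n)$.

**Theorem 5.** *Let $q>0$ and $\zeta>1$. Let $G_\mu:[0,1]\to(0,1)$ be a smooth family, with $\mu$ in a compact interval. There are constants $T,\ell,u_*,b>0$ and a smooth family of admissible sources $f_\mu$, vanishing for $x\le-\ell$, with the following properties.*

1. *Each full orbit $\mathbf z$ of $G_\mu$ gives a classical solution $u_{\mathbf z}$ of (2.1), defined for all $t\in\mathbb R$, with overdrive $\zeta$ and dips $(nT,z_n)$.*
2. *The time translates of these solutions form a compact set $\mathcal K_\mu\subset C(\mathbb R;\mathcal P)$, in the topology of locally uniform convergence. Time translation on $\mathcal K_\mu$ is topologically conjugate to the suspension, with constant roof $T$, of the shift on full orbits.*
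3. *The set of profiles occurring in $\mathcal K_\mu$ has a neighborhood in $\mathcal P$ from which all solutions are global, classical, and converge to that set. Their successive dips obey*
$$|z_{n+1}-G_\mu(z_n)|+|t_{n+1}-t_n-T|\le C2^{-n}.$$
4. *A cycle of $G_\mu$ of minimal period $k$ gives a solution of minimal period $kT$. This solution is orbitally asymptotically stable in $\mathcal P$ if the multiplier of the cycle has modulus less than $1$. It is unstable if the modulus exceeds $1$.*

*Proof.* (1) Given $z\in[0,1]$, take a seed equal to $Y_z^\epsilon$ on $[-205,5]$. Stages (a)–(c) did not use $y=v(0,t)$. So (3.9) and (3.12) also hold for the step from the seed to the next pulse, provided that we *define* $M$ by (3.8).

By (3.8)–(3.11), $M-\int_0^Py\,dt=w_0-B+O(\epsilon)$ is bounded independently of $T$. We have $y=c$ on $(5,3T/4)$ and, by (3.1), $y=Q(c)+O(\epsilon)$ on $(3T/4,T-503)$. Hence
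$$M/T=\tfrac34c+\tfrac14(\kappa c+30)+O(1/T).$$
This is below $29.5$ at $c=25$ and above $80$ at $c=100$, whereas $30\le30/(1-\kappa)\le60$. By continuity, some $c$ gives $M=M_*$. By (3.12), the corresponding solution has dips $(nT,G^n(z))$ for all $n\ge1$.

Given $\mathbf z$, start such a solution from $z_{-j}$ at time $-jT$. By Theorem 4 with $d=0$, these solutions converge in $C(\mathbb R;\mathcal P)$ on compact time intervals as $j\to\infty$. The limit is $u_{\mathbf z}$.

(2) By Theorem 4, $u_{\mathbf z}$ depends continuously on $\mathbf z$ in the product topology, and shifting $\mathbf z$ translates $u_{\mathbf z}$ by $T$. This defines a continuous equivariant map from the compact suspension onto $\mathcal K_\mu$. The dips determine both the orbit and the phase, so the map is injective and hence a homeomorphism.

(3) By Theorem 1, the solutions in $\mathcal K_\mu$ have pulses with strict inequalities. By continuous dependence, a solution with nearby data also has a pulse, late enough for Theorem 2 to apply. Theorems 1 and 2 then continue it forever, and (3.12) gives the stated estimate.

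Consequently, any sequence $n_j\to\infty$ has a subsequence along which $(z_{n_j+n})_n$ converges to a full orbit $\mathbf z$, while $t_{n_j+n}-t_{n_j}\to nT$. By Theorem 4, the translates of the solution by $t_{n_j}$ converge to $u_{\mathbf z}$. This proves the convergence.

(4) The period follows from (2). Suppose that the cycle is attracting. Data close to the periodic solution stay close to it for a long time, after which $|M-M_*|$ is small. The errors in (3.12) then have a small sum. So $z_n$ stays near the cycle and converges to it, while $t_n-nT$ varies little and converges. Theorem 4 gives stability and convergence to a translate.

If the cycle is repelling, some other full orbit tends to it as $n\to-\infty$. The corresponding solution starts arbitrarily near the periodic one and moves away from it. ∎

*Remark.* Nothing in (3.13) is asymptotic. The small parameters are fixed once and for all, and the dips on $\mathcal K_\mu$ follow $G_\mu$ with no error. Arbitrarily fine features of $G_\mu$, such as an infinite cascade, therefore pass unchanged to (2.1).

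## 4. The Chapman–Jouguet case

When $\zeta=1$, the flow is sonic at $-\infty$ and the first term of (3.2) would change sign. We use instead a long, weak tail that does not depend on $u_s$. Such a tail remembers the whole past of the shock, and we control this memory by conservation.

Take $\kappa=0$, $H_0=1$ and $\tilde k=0$. Put
$$u_\infty=1+15\epsilon,\qquad V_0=1-15\epsilon,\qquad q=u_\infty^2=V_0^2+60\epsilon.$$
Let $\varphi>0$ be smooth and nondecreasing on $\mathbb R$, exponential near $-\infty$, equal to $1$ on $[-\frac14,\infty)$, and with $\int_{-\infty}^0\varphi=\frac12$. Define
$$f=f_0(x)+\epsilon K(-x,y),\qquad f_0(x)=\epsilon V_0^2\,\varphi(\epsilon x).$$
By (2.4), this source is admissible and strictly positive.

**Theorem 6.** *Let $q>0$ and $\gamma>0$, and let $G:[0,1]\to(0,1)$ be smooth. There is a strictly positive admissible source with a family of global classical CJ solutions, indexed by $z_0\in[0,1]$. Their successive dips $(t_n,z_n)$, $n\ge1$, have depths $z_n$ that are continuous in $z_0$, and*
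$$|z_n-G(z_{n-1})|\le\gamma,\qquad |t_{n+1}-t_n-T|\le\gamma T\qquad\text{for all }n\ge1.$$
*In particular, for every $N$ there are such a source and disjoint closed intervals $J_1,\dots,J_N$ with this property: for each sequence $(j_n)$ in $\{1,\dots,N\}$, some CJ solution has $z_n\in J_{j_n}$ for all $n$.*

*Proof.* Let $V(x)=(2\int_{-\infty}^xf_0)^{1/2}$, so that $V(0)=V_0$. Since $f_0^2\le V^2\sup f_0'$, we have
$$0\le V'\le(\sup f_0')^{1/2}=O(\epsilon).$$
Start from $u=u_\infty+V$ at $t=-2T$. Until $t=3T/4$, prescribe $y$ to be the seed with $c=30$ that equals $Y_{z_0}$ on $[-205,5]$. After that, solve (2.1). Put
$$X(t)=\int_{-2T}^t(u_s/2-u_\infty)\,d\tau,\qquad \eta=x+X,\qquad \bar u=u-u_\infty.$$
Suppose that $y\in\mathcal Y$ and $|X|\le D\le1$ up to the present time. The constants below do not depend on $D$.

In $x\le-L$, characteristics satisfy $\dot\eta=\bar u>0$ and $\frac d{d\eta}(\bar u^2/2)=f_0(\eta-X)$. Since $f_0$ is nondecreasing,
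$$V(x+X-D)\le\bar u\le V(x+X+D).\tag{4.1}$$
The last equation of (2.2) preserves $0\le u_x\le(\sup f_0')^{1/2}$ in this region.

Characteristics thus reach $x=-L$ with $u=2-\epsilon L+O(\epsilon^2+\epsilon D)$. They cross $[-L,0]$ at speed $1+O(\epsilon)$, and there $u-2$ and $u_x$ are $O(\epsilon)$. So the solution remains classical. During the crossing, $f_0$ adds $\epsilon L+O(\epsilon^2)$ to $u$. Hence, for $t\ge3T/4$, the identity in (3.1) holds with $E=O(\epsilon+D)$.

Let $\mathcal M=\int_{-\infty}^0(\bar u-V)\,dx$. Integrating (4.1), and using $V=1+O(\epsilon)$ near $x=-L$, we find
$$|\mathcal M-X|\le D+C\epsilon.\tag{4.2}$$
During the seed $X=O(\epsilon)$, so $\mathcal M=O(\epsilon)$ at $t=3T/4$. Afterwards (2.1) gives
$$\dot{\mathcal M}=\tfrac q2+\tfrac12(u_\infty^2-u_\infty u_s)=-u_\infty\dot X.$$
Thus $\mathcal M+u_\infty X=O(\epsilon)$ at all later times, and (4.2) yields $2|X|\le D+C_1\epsilon$.

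Take $D=2C_1\epsilon$, with $C_1$ large enough to cover the seed. Then $|X|\le\frac34D$, which improves the assumed bound. Also $E=O(\epsilon)$, so Theorem 1 keeps $y$ inside $\mathcal Y$. The solution is therefore global and consists of pulses. By (P1), each dip has depth within $O(\sqrt\epsilon)$ of the parameter of its pulse, and time within $O(\epsilon^{1/4})$ of the pulse time. The inequalities follow for small $\epsilon$. Continuity of $z_n$ follows from continuous dependence on finite time intervals.

For the last claim, choose disjoint closed intervals $J_j\subset[\frac13,\frac23]$, a map $G$ with $G(J_j)\supset[\frac14,\frac34]$ for each $j$, and $\gamma<\frac1{12}$. Suppose that $z_n$ maps a closed interval of values of $z_0$ onto $J_{j_n}$. By the intermediate value theorem, $z_{n+1}$ maps a closed subinterval onto $J_{j_{n+1}}$. These nested intervals have a common point. ∎

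## 5. An example

We apply Theorem 5 to the logistic maps $z\mapsto\mu z(1-z)$, using three known facts.

- There are parameters $3=\mu_1<\mu_2<\dots$, with limit $\mu_\infty<4$, such that for $\mu_n<\mu<\mu_{n+1}$ the map has a cycle of period $2^n$ with multiplier in $(-1,1)$. This cycle becomes repelling beyond $\mu_{n+1}$. The topological entropy is positive for $\mu>\mu_\infty$ [17].
- The ratios $(\mu_n-\mu_{n-1})/(\mu_{n+1}-\mu_n)$ converge to Feigenbaum's constant $4.669\ldots$ [18, 19].
- For a set of $\mu<4$ of positive measure, the map has an absolutely continuous invariant probability measure [20].

Choose $\bar\mu\in(\mu_\infty,4)$ so that the last set meets $[2,\bar\mu]$ in positive measure. For small $c>0$ and $2\le\mu\le\bar\mu$, the map sends $[c,1-c]$ into its interior. Rescaling this interval to $[0,1]$ gives a family $G_\mu$.

**Theorem 7.** *For every $q>0$ and $\zeta>1$ there is a smooth family of admissible sources $f_\mu$, $2\le\mu\le\bar\mu$, such that:*

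1. *For every $n\ge1$ and $\mu_n<\mu<\mu_{n+1}$, equation (2.1) has an orbitally asymptotically stable solution with overdrive $\zeta$ and minimal period $2^nT$. It loses stability at $\mu_{n+1}$, and*
$$\frac{\mu_n-\mu_{n-1}}{\mu_{n+1}-\mu_n}\to4.669\ldots$$
2. *The flow on $\mathcal K_\mu$ has topological entropy $h_{\rm top}(G_\mu)/T$, which is positive for $\mu>\mu_\infty$.*
3. *For a set of $\mu$ of positive measure, $\mathcal K_\mu$ carries an invariant probability measure under which the dip depths have an absolutely continuous distribution.*

*Proof.* Part (1) is Theorem 5(4). The shift on full orbits has the same entropy as $G_\mu$, and suspension with roof $T$ divides entropy by $T$. Invariant measures of $G_\mu$ lift to full orbits and to the suspension. So (2) and (3) follow from Theorem 5(2). ∎

## 6. Conclusions

With smooth exothermic sources of fixed heat release, the model (2.1) contains the dynamics of every smooth map of an interval into its interior, at every overdrive $\zeta>1$. The dynamics lies on an attractor and involves no inner shocks. An infinite period-doubling cascade, Feigenbaum scaling and chaos are therefore properties of the equation itself. Chaotic shock motion also occurs for CJ waves.

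Three questions remain open. The first is chaos for the Gaussian source of [3]. The second is an infinite cascade at $\zeta=1$, where our realization is only approximate. The third is a rigorous link between the cascade and a Hopf bifurcation of the steady wave, which our construction does not provide.

## Appendix. Solution of the matching equation

We construct the corrections $\tilde k$ that give (3.13). The operator $\mathcal A^{-1}$ loses half a derivative, and we must show that integrating (3.5) through the dip regains it.

### The equation

Let $\mathcal X$ be the Banach algebra of functions in the Sobolev space $H^4(-2,2)$ that vanish for $z\le-1$, extended by zero to the left. Then $\mathcal A^{-1}:\mathcal X\to C^2$ is bounded. Write $w[k]$ for the vector $w(z)$ produced by $k=(k_0,k_1,k_2)$ through (3.5) and (3.6). We seek $\tilde k=\mathcal A^{-1}\phi$, with $\phi\in\mathcal X^3$, such that
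$$F_\epsilon(\phi):=w[k^0+\mathcal A^{-1}\phi]-w[k^0]=\omega(z)\big(\Psi_\epsilon(z,M_*;M_*,T,G(z))-w[k^0]\big).\tag{A.1}$$
This implies (3.13), since $\omega=1$ on $[0,1]$. The right side lies in $\mathcal X^3$, is smooth in $(\epsilon,\mu)$, and vanishes at $\epsilon=0$.

### Smoothness of the operator

The minimum of $Y_z^\epsilon$ is nondegenerate. Hence the relation
$$Y_z^\epsilon(t)=A-\delta^2(z-r^2)$$
defines a smooth change of time $t=t(r,z,\epsilon)$ for $|r|\le2$ and $|z|\le3$, with $t=\delta r$ at $\epsilon=0$. For $z\le2$, the correction acts only when $|r|<2$. The difference $\tilde w$ of the two solutions of (3.5) obeys
$$\partial_r\tilde w=J\,(\mathcal A^{-1}\phi)(z-r^2)+\mathcal N(\tilde w),\qquad \tilde w|_{r=-2}=0.$$
Here $J$ is a matrix and $\mathcal N$ is a quadratic polynomial with no constant term. Their coefficients are smooth in $(r,z,\epsilon,\mu)$.

Define
$$\mathcal B_r\phi(z)=\int_{-\infty}^r(\mathcal A^{-1}\phi)(z-r'^2)\,dr'.$$
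This is a causal convolution in $z$, with Laplace symbol
$$\sqrt{\lambda/\pi}\int_{-\infty}^re^{-\lambda r'^2}dr'=\tfrac12\operatorname{erfc}(-r\sqrt\lambda).$$
On $\operatorname{Re}\lambda=1$ we have $|\arg\sqrt\lambda|<\pi/4$. So the symbol is bounded uniformly in $r$ and $\lambda$, and it is continuous in $r$. Extend $\phi$ boundedly to a compactly supported element of $H^4(\mathbb R)$, and apply Plancherel's theorem with weight $e^{-z}$. By causality, the operators $\mathcal B_r$ are uniformly bounded and strongly continuous on $\mathcal X$. Also $\mathcal B_{-2}=0$ there.

Integration by parts now gives
$$\tilde w(r)=J\mathcal B_r\phi+\int_{-2}^r\big[\mathcal N(\tilde w)-(\partial_rJ)\mathcal B_{r'}\phi\big]\,dr'.$$
This is a smooth equation in $C([-2,2];\mathcal X^3)$, solved by $\tilde w=0$ at $\phi=0$. Its linearization in $\tilde w$ is the identity minus a Volterra operator, which is invertible. So $\tilde w$ is smooth in $(\epsilon,\mu,\phi)$ for small $\phi$.

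The remaining evolution, from $r=2$ to $t=4$, is a smooth function of $(z,\epsilon,\mu,\tilde w)$ that vanishes at $\tilde w=0$. It therefore acts smoothly on $\mathcal X^3$. Thus $F_\epsilon$ is a smooth map into $\mathcal X^3$ near $(\epsilon,\phi)=(0,0)$.

### Solution and regularity

By (3.11), $F_0$ is linear, with
$$F_0(\phi)=\big(-\phi_0+\mathcal L(\phi_1,\phi_2),\ \phi_1-4\phi_2,\ \phi_2\big).$$
The operator $\mathcal L$ is bounded, by the preceding step, so $F_0$ is invertible. The implicit function theorem gives a unique small solution $\phi=O(\epsilon)$ of (A.1), uniformly in $\mu$. Hence $\tilde k=O(\epsilon)$ in $C^2$, and $\tilde k=0$ for $z\le-1$.

To see that $\phi$ is $C^\infty$, replace $z$ by $z+\tau$ in $J$, in $\mathcal N$, in the remaining evolution, and in the right side of (A.1). The new equation is smooth in $(\tau,\mu)$, and so is its unique small solution $\phi_\tau\in\mathcal X^3$. Since $\mathcal B_r$ commutes with translations, uniqueness gives $\phi_\tau(z)=\phi(z+\tau)$ for small $\tau\le0$. Point evaluation is continuous on $\mathcal X$, so $\phi$ is smooth in $(z,\mu)$. The same then holds for $\tilde k=\pi^{-1}\mathcal A\phi'$. ∎
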